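# Counting modes by maximum likelihood: Critical values and penalties for the likelihood ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a density has more than $k$ modes can be judged by the likelihood ratio between the best fits with $k$ and with $k+1$ modes. Both fits are piecewise isotonic and need no bandwidth. However, the null hypothesis is nonparametric and nonconvex, and critical values have been lacking. We show that twice the log likelihood ratio, computed from spacings, is bounded by a single distribution-free variable, for every $k$, every sample size, and every density with at most $k$ modes. The smallest valid critical value is $6\sqrt3\,\log n-9\log\log n+O(\sqrt{\log\log n})$, and the uniform density is least favorable to this accuracy. A penalty of $c\log n$ per mode selects the number of modes consistently if, and only if, $c\ge6\sqrt3$. We also find the limit law of the likelihood ratio for uniformity against unimodality with an unknown peak. All results hold for Gaussian regression as well.

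## 1 Introduction

A second mode in a distribution is commonly read as a sign of a second population or mechanism, and statisticians have long sought to tell such features from noise (1, 2). The evidence is necessarily one-sided. Data can show that a density has more than $k$ modes, but cannot exclude further small ones (3). The basic task is therefore to test the hypothesis of at most $k$ modes, with a level that holds throughout this very large class.

## 2 Tests of multimodality: Bandwidths, distances, and likelihoods

The classical tests use a critical bandwidth (4), the dip (5), or the excess mass (6). Their calibration is delicate. For instance, a test calibrated for a regular mode tends to be anticonservative when the density has a shoulder (7). Multiscale methods obtain valid statements by controlling many local statistics at once (8, 9).

The likelihood ratio is the other natural candidate. Bickel and Fan (10) defined a maximum likelihood estimate for a unimodal density with unknown mode, and Hartigan (11) used monotone fits to assess individual antimodes. A recent likelihood ratio test for circular data relies on kernel estimates, and simulations indicate that its null distribution depends on the population (12). Distribution theory for isotonic likelihood ratios and related statistics covers a flat null against a monotone alternative (13, 14), or against a known peak (15). When the peak is unknown, risk bounds for unimodal regression (16, 17) imply that the statistic is at most of order $\log n$ under a flat null.

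These results do not calibrate the test of $k$ against $k+1$ modes. One has to handle all null shapes, and one has to account for the search over the positions of peaks and valleys. We do both, with the following conclusions.

**Validity.** One pivotal variable bounds the likelihood ratio under every null distribution. Its quantiles give tests of guaranteed level in finite samples, without smoothness conditions.

**Sharpness.** The smallest valid critical value is determined to second order, and the pivotal quantiles attain it to that order.

**Selection.** The same calculation identifies the least multiple of $\log n$ that serves as a consistent penalty per mode.

The next three sections describe these results. Formal statements and proofs are in Appendices A–C.

## 3 The likelihood ratio: A pivotal bound for piecewise isotonic fits

A sequence is unimodal if it is first nondecreasing and then nonincreasing. For $k\ge1$, let $\mathcal U_k$ be the set of all $\eta\in\mathbb R^n$ that can be cut into at most $k$ consecutive unimodal pieces. Let $\mathcal U_0$ be the set of constant sequences. A *$k$-zigzag* of a sequence or function $\eta$ consists of points
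$$p_1<q_1<p_2<\dots<q_k<p_{k+1}\qquad\text{with}\qquad \eta(q_i)<\min\{\eta(p_i),\eta(p_{i+1})\}.$$
A sequence lies in $\mathcal U_k$ exactly when it has no $k$-zigzag (Appendix A). Accordingly, a density on $\mathbb R$ has at most $k$ modes if some version of it has no $k$-zigzag.

In the *density model* we observe the order statistics $\xi_0<\dots<\xi_n$ of $n+1$ independent draws from a density $f$. We fit a histogram of height $e^{\eta_i}$ on the $i$th spacing, by means of
$$\ell(\eta)=\sum_{i=1}^n(\eta_i-e^{\eta_i}Y_i),\qquad Y_i=n(\xi_i-\xi_{i-1}).$$
Optimizing over an additive constant in $\eta$ makes the histogram integrate to one. Thus we maximize the product of its heights, which over $\mathcal U_1$ amounts to the approach of ref. (10).

In the *regression model* we observe $Y_i=\eta_i^*+\varepsilon_i$ with independent standard normal errors, and $\ell(\eta)=-\frac12\sum(Y_i-\eta_i)^2$.

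In both models we put
$$\ell_k=\max_{\eta\in\mathcal U_k}\ell(\eta),\qquad D_k=2(\ell_{k+1}-\ell_k).$$
Between turning points the fit is given by the pool-adjacent-violators algorithm (13), and the turning points can be found by dynamic programming (18). The null hypothesis $H_k$ states that $f$ has at most $k$ modes, or that $\eta^*\in\mathcal U_k$. By the *flat case* we mean a uniform density or a constant $\eta^*$.

The pivot is defined from noise alone. Let
$$\rho_i(z)=z-(e^z-1)\varepsilon_i\qquad\text{or}\qquad\rho_i(z)=z\varepsilon_i-z^2/2,$$
where the $\varepsilon_i$ are independent standard exponential variables in the density model, and the normal errors in the regression model. Define
$$M_n^\pm=2\sup\Big\{\sum_{i=1}^n\rho_i(\pm z_i):\ z\in\mathcal U_1,\ z\ge0\Big\}.\tag*{[1]}$$
These are the gains from fitting one peak, or one valley, to pure noise. Theorem 1 shows that under $H_k$, with a suitable construction of the $\varepsilon_i$,
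$$D_j\le M_n^++M_n^-\qquad\text{for all }j\ge k.\tag*{[2]}$$
The reason is that a fit with too many modes always has a peak and an adjacent valley that can be pooled at a level which separates the true values underneath them. Consequently, rejecting $H_k$ when $D_k$ exceeds the $(1-\alpha)$ quantile of $M_n^++M_n^-$ gives a test of level $\alpha$. The quantile depends on neither $k$ nor the unknown shape, and it can be simulated.

## 4 Critical values

Put
$$\mu_n=3\sqrt3\,\log n-\tfrac92\log\log n,\qquad r_n=\sqrt{\log\log n}.$$
Theorem 2 states that $\mathbb E|M_n^\pm-\mu_n|=O(r_n)$. The constants can be understood informally as follows. Around a fixed position, an isotonic fit to noise has about one block per unit of logarithmic length, and each block contributes a $\chi_1^2$ variable. Nearby positions share their long blocks. The search for a peak therefore resembles the maximum of a branching random walk, with speed
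$$\min_{0<\theta<1/2}\ \frac1{\theta\sqrt{1-2\theta}}=3\sqrt3.$$
The minimum is attained at $\theta=1/3$, and the coefficient $9/2=3/(2\theta)$ is the logarithmic correction familiar from Bramson's work (19).

Let $c_{n,k,\alpha}$ be the smallest $c$ such that $\mathbb P(D_k>c)\le\alpha$ under every distribution in $H_k$. For fixed $k\ge1$ and $\alpha\in(0,1)$, Theorem 3 gives
$$c_{n,k,\alpha}=6\sqrt3\,\log n-9\log\log n+O(r_n).\tag*{[3]}$$
The same expansion holds for the quantile of the pivot, and for the quantile of $D_k$ in the flat case.

The statistic $D_0$ tests flatness against a unimodal, or umbrella, alternative with unknown peak. Here the two ends of the sample contribute as well, and they dominate the fluctuations. In the flat case,
$$\frac{D_0-(1+3\sqrt3)\log n}{\sqrt{3\log n}}\ \longrightarrow\ \mathcal N(0,1)\qquad\text{in distribution}.\tag*{[4]}$$

## 5 Selecting the number of modes: Confidence, detection, and the critical penalty

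For a penalty $\gamma>0$, let $\hat k$ be the smallest maximizer of $2\ell_k-\gamma k$ over $k\ge1$. This estimate has three properties, which are made precise in Theorem 4.

- If $\gamma$ is the $(1-\alpha)$ quantile of the pivot, then $\hat k$ is a lower confidence bound for the number of modes at level $1-\alpha$.
- Peaks and valleys that extend over $m$ observations are detected once their contrast in $\eta$ exceeds a fixed multiple of $\sqrt{(\log n)/m}$, provided that $m$ is at least a fixed multiple of $\log n$.
- With $\gamma=c\log n$, the estimate is consistent if $c\ge6\sqrt3\approx10.39$. For any smaller $c$ it diverges in the flat case.

In particular, charging $\log n$ for the position and for the height of each new peak and valley, as the Bayesian information criterion would suggest, is not enough.

## 6 Discussion

The likelihood ratio for the number of modes can be calibrated over the whole null hypothesis, and its critical value has the same two leading terms for densities and for regression. As $\log\log n$ grows slowly, we recommend the simulated quantile of the pivot for applications, rather than the expansion in Eq. [3]. The resulting test may be conservative. Its detection guarantee carries a factor $\log n$ at all scales, whereas scale-dependent calibrations (9) avoid this factor for broad features.

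The analogy with branching random walks suggests that the remainder in Eq. [3] is bounded, and that $M_n^\pm-\mu_n$ converges to a randomly shifted Gumbel law. We do not prove these refinements. Our results also assume independent observations, no rounding in the density model, and a known variance in the regression model.

## Appendix A: Proof of the pivotal bound

We first justify the description of $\mathcal U_k$ by zigzags. If $\eta$ has a $k$-zigzag, any partition into unimodal pieces has a cut between $p_i$ and $p_{i+1}$ for each $i$, so $\eta\notin\mathcal U_k$. Conversely, cut off maximal unimodal pieces from the left, and suppose that there are $r$ of them. Let $p_i$ be a maximizer in piece $i$, and let $q_i$ be its last index. Maximality gives $\eta_{q_i}<\min(\eta_{p_i},\eta_{q_i+1})$ for $i<r$. So these points form an $(r-1)$-zigzag, and $\eta$ is monotone between consecutive ones.

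Next we put both models into the form
$$\ell(\eta)-\ell(\eta^*)=\sum_{i=1}^n\rho_i(\eta_i-\eta_i^*).\tag*{[5]}$$
This is immediate for regression. In the density model, let $F$ be the distribution function. Multiply the uniform spacings $F(\xi_i)-F(\xi_{i-1})$ by an independent Gamma$(n+2)$ variable to obtain independent standard exponential variables $\varepsilon_i$. Then Eq. [5] holds with $\eta_i^*=\log(\varepsilon_i/Y_i)$.

Up to a common factor, $e^{\eta_i^*}$ is the average of $f$ over the $i$th spacing. A zigzag of these averages yields a zigzag of $f$. Hence $H_k$ implies $\eta^*\in\mathcal U_k$ in both models, and $\eta^*$ is constant in the flat case.

**Theorem 1** Let $k\ge1$. Under $H_k$, Eq. [2] holds almost surely.

**Proof** As $\mathcal U_k\subset\mathcal U_j$ for $j\ge k$, it suffices to treat $j=k$. Take $\eta\in\mathcal U_{k+1}\setminus\mathcal U_k$ with turning points $p_i,q_i$ as above, and put $q_0=1$ and $q_{k+1}=n$. Then $\eta$ is unimodal on $I_i=[q_{i-1},q_i]$, and $-\eta$ is unimodal on $J_i=[p_i,p_{i+1}]$. Define
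$$\lambda_i^+=\max_{j\in I_i}\min(\eta_j,\eta_j^*),\qquad\lambda_i^-=\min_{j\in J_i}\max(\eta_j,\eta_j^*),$$
attained at $a_i$ and $b_i$, respectively.

Suppose that $\lambda_i^-<\min(\lambda_i^+,\lambda_{i+1}^+)$ for all $i\le k$. Then both $\eta$ and $\eta^*$ are strictly smaller at $b_i$ than at $a_i$ and $a_{i+1}$. If $b_i\le a_i$, both indices lie in $[p_i,q_i]$, where $\eta$ is nonincreasing, and this is a contradiction. So $a_i<b_i$, and likewise $b_i<a_{i+1}$. Thus $\eta^*$ has a $k$-zigzag, contrary to $H_k$.

Reversing the order of the indices if necessary, we therefore find $i$ with $\lambda:=\lambda_i^+\le\lambda_i^-$. Let $\eta'$ arise from $\eta$ by assigning the value $\lambda$ on
$$P=\{j\in I_i:\eta_j>\lambda\}\qquad\text{and}\qquad V=\{j\in J_i:\eta_j<\lambda\}.$$
Then $\eta'$ equals $\min(\eta,\lambda)$ on $[q_{i-1},p_i]$, equals $\lambda$ on $[p_i,q_i]$, and equals $\max(\eta,\lambda)$ on $[q_i,p_{i+1}]$. It is therefore unimodal on $[q_{i-1},q_{i+1}]$, and $\eta'\in\mathcal U_k$.

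By the definition of the two levels, $\eta_j^*\le\lambda$ on $P$ and $\eta_j^*\ge\lambda$ on $V$. Concavity of $\rho_j$ gives
$$\rho_j(\eta_j-\eta_j^*)-\rho_j(\lambda-\eta_j^*)\le\rho_j(\eta_j-\lambda),\qquad j\in P\cup V.$$
The sequences $(\eta-\lambda)1_P$ and $(\lambda-\eta)1_V$ are nonnegative and unimodal. Summing over $j$, we obtain $2\ell(\eta)-2\ell(\eta')\le M_n^++M_n^-$. $\square$

## Appendix B: The gain from a spurious peak

**Theorem 2** In both models, $\mathbb E|M_n^\pm-\mu_n|=O(r_n)$.

We use first and second moments with a barrier, as developed for branching processes by Bramson (19) and by Aïdékon and Shi (20). There is no tree in our setting, and the independence that the second moment requires is obtained by deleting a window of observations.

### Level sets and faces

For $z\ge0$, substitute $u=|e^{\pm z}-1|$ in the density model and $u=z$ in the regression model. Then
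$$\rho_i(\pm z)=uX_i-\Lambda(u),\qquad\Lambda(u)=\log\mathbb Ee^{uX_1},$$
with $X_i=\pm(1-\varepsilon_i)$ or $X_i=\pm\varepsilon_i$, respectively. As $z$ increases, $u$ increases from $0$ to the right endpoint $u_+$ of the domain of $\Lambda$. The $X_i$ have mean zero and variance one.

We fix one of these laws, write $M_n$ for $M_n^\pm$, extend the sequence to $i\in\mathbb Z$, and put $S_m=X_1+\dots+X_m$. Positive constants $c,C$ may change from line to line. Since $\Lambda(u)\le u^2$ for $|u|\le1/2$, Doob's inequality gives
$$\mathbb P\Big(\max_{m\le N}|S_m|>x\sqrt N\Big)\le Ce^{-x/2}.\tag*{[6]}$$

Let $B_N$ be twice the supremum of $\sum_{i\le N}(\theta_iX_i-\Lambda(\theta_i))$ over $u_+>\theta_1\ge\dots\ge\theta_N\ge0$. The sum equals $\int(S_{m(u)}-m(u)\Lambda'(u))\,du$, where $m(u)=\#\{i:\theta_i>u\}$. The smallest maximizer of $S_m-m\Lambda'(u)$ is nonincreasing in $u$, so all levels can be optimized at once. This is the classical level set description of isotonic regression (13):
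$$B_N=2\int_0^{u_+}\max_{0\le m\le N}\big(S_m-m\Lambda'(u)\big)\,du.\tag*{[7]}$$
The variable $M_n$ is the maximum, over cuts $0\le j\le n$, of the sum of two such terms, one on either side of the cut.

With each $j\in\mathbb Z$ we associate a right walk with steps $X_{j+1},X_{j+2},\dots$ and a left walk with steps $X_j,X_{j-1},\dots$. Let $R_j(u)$ and $L_j(u)$ be the values of $\sup_{m\ge0}(S_m-m\Lambda'(u))$ for these walks. The *faces* of $j$ are the pairs $(m,x)$ of length and height of the linear pieces of their least concave majorants. Then
$$L_j(u)+R_j(u)=\sum_{\text{faces}}\big(x-m\Lambda'(u)\big)_+.$$

We use a theorem of Abramson and Pitman (21, Sect. 4). For a walk with independent, identically and continuously distributed steps, stopped at an independent time $N$ with $\mathbb P(N\ge m)=q^m$, the faces form a Poisson process with intensity $q^mm^{-1}\mathbb P(S_m\in dx)$. The faces above any fixed positive slope no longer change once $N$ is large. Letting $q\to1$, we see that the faces of $j$ form a Poisson process with intensity $2m^{-1}\mathbb P(S_m\in dx)$ on $x>0$, with each side contributing half.

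Fix $\delta\le1/8$ so small that, for $0<u\le\delta$,
$$\tfrac23u\le\Lambda'(u)\le2u,\qquad\Lambda(u)\le\tfrac34u\Lambda'(u),\qquad\Lambda'(u)-\Lambda'(u/\sqrt e)\ge u/4.$$
Let $T$ be a large integer. For $t=0,\dots,T$ put $u_t=\delta e^{-t/2}$, and call a face *$t$-steep* if $x>m\Lambda'(u_t)$. Define
$$g(m,x)=2\int_{u_T}^{u_+}\big(x-m\Lambda'(u)\big)_+du,\qquad Z_j(t)=\sum_{t\text{-steep faces}}g(m,x),$$
$$G_j=Z_j(T)=2\int_{u_T}^{u_+}(L_j+R_j)\,du,\qquad H_j(t)=2\int_{u_T}^{u_t}(L_j+R_j)\,du.$$
If $h_j(t)$ is the total height of the $t$-steep faces, then
$$G_j-Z_j(t)\le H_j(t)\le G_j-Z_j(t)+2u_th_j(t).\tag*{[8]}$$
We drop the subscript $j$ when only one position is involved.

**Lemma 1** Let $\kappa(z)=(1-2z)^{-1/2}-1$. Uniformly in $t\le T$ and complex $|z|\le0.4$,
$$\log\mathbb Ee^{zZ(t)}=\kappa(z)t+O(1),\qquad\log\mathbb Ee^{H(t)/3}\le\kappa(\tfrac13)(T-t)+O(1).$$

**Proof** Put
$$W_m=2\sup_{0\le u<u_+}\big(uS_m-m\Lambda(u)\big)=2\int_0^{u_+}\big(S_m-m\Lambda'(u)\big)_+du.$$
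Chernoff's bound gives $\mathbb P(W_m>w)\le e^{-w/2}$. If $u\le\delta$ and $S_m>m\Lambda'(u)$, then
$$W_m\ge uS_m/2\ge mu^2/3.\tag*{[9]}$$
By Hölder's inequality and Eq. [6], $\mathbb E[S_m^+e^{0.45W_m}]\le C\sqrt m$ and
$$\mathbb E\big[(1+S_m/\sqrt m)\,e^{0.45W_m};\,S_m>m\Lambda'(u)\big]\le Ce^{-cmu^2}.\tag*{[10]}$$

The rate function of $X_1$ is $x^2/2+O(x^3)$ near zero. For large $m$ and $w\le\frac12\log m$, the Berry–Esseen theorem therefore gives
$$\mathbb P(W_m>w)=\tfrac12\mathbb P(\chi_1^2>w)+O\big((1+w)/\sqrt m\big).$$
Integrating against $ze^{zw}$, and using Chernoff's bound for larger $w$, we obtain
$$\mathbb Ee^{zW_m}-1=\kappa(z)/2+O(m^{-c}).\tag*{[11]}$$

Campbell's formula states that $\log\mathbb Ee^{zZ(t)}=2\sum_mm^{-1}\mathbb E(e^{zg_m}-1)$, where $g_m=g(m,S_m)1\{S_m>m\Lambda'(u_t)\}$. The terms with $m>e^t$ sum to $O(1)$ by Eq. [10]. For $m\le e^t$ we use $0\le W_m-g_m\le2u_tS_m^+$. Replacing $g_m$ by $W_m$ then costs at most $C\sum_{m\le e^t}u_tm^{-1/2}=O(1)$, and Eq. [11] proves the first claim.

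The contribution of a face $(m,S_m)$ to $H(t)$ is at most $\min(W_m,2u_tS_m^+)$, and it vanishes unless the face is $T$-steep. By the same estimates, the ranges $m\le e^t$ and $m>e^T$ contribute $O(1)$ to Campbell's formula. Eq. [11] bounds the remaining range. $\square$

### Change of measure

Let $v=\kappa'(1/3)=3\sqrt3$, so that $v/3-\kappa(1/3)=1$. Put $V(t)=Z(t)-vt$, and define $\mathbb Q$ by $d\mathbb Q/d\mathbb P=e^{G/3}/\mathbb Ee^{G/3}$. Under $\mathbb Q$ the faces are Poisson, with their intensity multiplied by $e^{g/3}$.

Thus $V(0)$ and the increments of $V$ are independent under $\mathbb Q$. By Lemma 1 they have uniformly bounded exponential moments near zero. Cauchy's estimates, applied to the bounded analytic remainder in Lemma 1, give
$$\mathbb E_{\mathbb Q}V(t)=O(1),\qquad\operatorname{Var}_{\mathbb Q}V(t)=27\sqrt3\,t+O(1).$$
Furthermore, up to constant factors,
$$\mathbb P(A)\asymp e^{-s}\,\mathbb E_{\mathbb Q}\big[e^{-V(s)/3};A\big]\tag*{[12]}$$
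for every event $A$ if $s=T$, and for events determined by the $s$-steep faces if $s<T$. We use the abbreviations
$$a=\lceil\sqrt{\log T}\rceil,\qquad y=\tfrac92\log T,\qquad K=\lceil(\log T)^2\rceil,\qquad w_t=\lceil K^2e^t\rceil.$$
Any fixed power of $K$ is at most $e^a$ for large $T$.

**Lemma 2** (a) For $K\le b\le K^2$ and $s\le T$,
$$\mathbb Q\big(\min_{t\le s}V(t)\ge-b,\ V(s)\le b\big)\le Cb^3(1+s)^{-3/2},$$
$$\mathbb Q\big(\max_{t\le T}(V(T)-V(t))\le b,\ V(T)\ge-b\big)\le Cb^3T^{-3/2}.$$

(b) There is an integer $\tau\le Ca^3$ such that, with $\beta(t)=5a+y\,1\{t>T-\tau\}$,
$$\mathbb Q\big(V(t)\ge-\beta(t)\text{ for all }t\le T,\ V(T)\le-y+5a\big)\ge e^{-Ca}T^{-3/2}.$$

**Proof** We use Sakhanenko's theorem (22). Suppose that independent centered variables satisfy $\lambda\mathbb E|\zeta_i|^3e^{\lambda|\zeta_i|}\le\operatorname{Var}\zeta_i$. Then they can be coupled with independent centered normal variables of the same variances, so that the maximal difference $\Delta$ of the partial sums obeys
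$$\mathbb Ee^{c\lambda\Delta}\le1+\lambda\Big(\sum_i\operatorname{Var}\zeta_i\Big)^{1/2}.$$
Apply this to the centered increments of $V$ over blocks of bounded length and variance at least one. We obtain a Brownian motion $\mathbb B$ with variance parameter $27\sqrt3$ and a constant $C_0$ such that
$$\sup_{0\le t\le T}|V(\lfloor t\rfloor)-\mathbb B(t)|\le C_0\log T$$
except with probability at most $T^{-10}$.

By the reflection principle, Brownian motion stays above $-2b$ until time $s$ and ends below $2b$ with probability at most $Cb^3s^{-3/2}$. This proves the first part of (a). Time reversal proves the second.

For (b), consider a block of $a^2$ steps. By the functional central limit theorem for triangular arrays, with probability at least $c$ the walk moves a distance between $a$ and $2a$ in a prescribed direction, while staying within $3a$ of its starting value. The bound is uniform in the position of the block. Suppose that each of $N$ successive blocks moves towards a target at initial distance at most $Na$. This has probability at least $c^N$. The walk then ends within $2a$ of the target, and never falls more than $5a$ below the smaller of start and target.

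Take $h=8C_0\log T$, $N=\lceil(4h+y)/a\rceil\le Ca$, and $\tau=Na^2$. With probability at least $1/2$ we have $0\le V(0)\le a$. Steer towards $h$ until time $\tau$. Next require that $V(t)-V(\tau)\ge-h/2$ on $[\tau,T-\tau]$ and that $V(T-\tau)-V(\tau)\le h$. By the coupling and the reflection principle, this has probability at least $cT^{-3/2}$. It keeps $V$ nonnegative and leaves it below $3h$. Finally, steer towards $-y$. As the increments are independent, the lower bounds multiply. $\square$

Let $\Gamma_j$ be the event that, for all $t\le T$, we have $h_j(t)\le Ke^{t/2}$, and both walks of $j$ stay above $-K^2e^{t/2}$ during their first $w_t$ steps.

**Lemma 3** The event $\Gamma$ fails with probability at most $T^{-10}$ under both $\mathbb P$ and $\mathbb Q$. On $\Gamma$ the following hold for both walks and every $t\le T$:

(a) For $u\ge u_t$, the supremum of $S_m-m\Lambda'(u)$ is attained at some $m\le w_t$, and it is at most $Ke^{t/2}$.

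(b) $|S_m|\le CK^2e^{t/2}$ for $m\le w_t$.

**Proof** By Campbell's formula and Eqs. [9] and [10], under either measure,
$$\log\mathbb Ee^{u_th(t)/20}\le C\sum_mu_tm^{-1/2}e^{-cmu_t^2}\le C.$$
So the bound on $h(t)$ fails with probability at most $Ce^{-cK}$. By Eq. [6], the same holds under $\mathbb P$ for the lower bound on the walks. A violation of that bound is a decreasing event in the $X_i$, whereas $G$ is increasing in them. By Harris's inequality (23), its $\mathbb Q$-probability is at most its $\mathbb P$-probability. Now sum over $t$.

On $\Gamma$, the $t$-steep faces have total length at most $Ke^{t/2}/\Lambda'(u_t)\le w_t$, which proves (a). In particular $S_m\le Ke^{t/2}+m\Lambda'(u_t)$, and (b) follows. $\square$

For $|x|\le K^2$, define
$$A_j(x)=\{G_j\ge vT-x\}\cap\Big(\Gamma_j^c\cup\{H_j(t)\le v(T-t)+K^2\text{ for all }t\le T\}\Big).$$
Eqs. [8] and [12], Lemma 2(a), and Lemma 3 give
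$$\mathbb P(A_j(x))\le CK^6\,T^{-3/2}\,e^{-T+x/3}.\tag*{[13]}$$

### Proof of Theorem 2

*Upper bound.* Take $T=\lceil\log n\rceil$. For an interval of indices, let $\omega$ denote the largest absolute sum of the $X_i$ over a subinterval. By Eq. [7],
$$M_n\le\max_{0\le j\le n}G_j+4u_T\omega,$$
where $\omega$ refers to $[1,n]$. The last term has bounded mean by Eq. [6].

Fix $t$, and cover $[0,n]$ by at most $3e^{T-t}$ intervals $[p,q]$ with $q-p\le e^t$. For $j\in[p,q]$ we have $L_j+R_j\le L_p+R_q+2\omega$, where $\omega$ now refers to $(p,q]$. The three terms on the right are independent, and $(L_p,R_q)$ has the law of $(L_0,R_0)$. Moreover, $\mathbb Ee^{4u_t\omega/3}\le C$ by Eq. [6]. Hence Lemma 1 and Markov's inequality give
$$\mathbb P\Big(\max_{0\le j\le n}H_j(t)>v(T-t)+K^2\Big)\le Ce^{T-t}e^{(\kappa(1/3)-v/3)(T-t)-K^2/3}=Ce^{-K^2/3}.$$
Together with Eq. [13] and $e^{y/3}=T^{3/2}$, this shows that
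$$\mathbb P\Big(\max_{0\le j\le n}G_j\ge vT-y+x\Big)\le CK^6e^{-x/3}+CTe^{-K^2/3},\qquad0\le x\le K^2.$$
For $x>K^2$, Lemma 1 bounds the same probability by $Ce^{-(x-y)/3}$. Since $vT-y=\mu_n+O(1)$, integration yields $\mathbb E(M_n-\mu_n)_+\le C\log K=O(r_n)$.

*Lower bound: One position.* Now let $T$ be any large integer. Let $E_j$ be the intersection of $\Gamma_j$ with the event in Lemma 2(b) for position $j$. By Eq. [8], on $E_j$ we have
$$G_j\ge vT-y-5a,\qquad H_j(t)\le v(T-t)+CK\quad\text{for all }t\le T.\tag*{[14]}$$
Eq. [12] with Lemmas 2(b) and 3 bounds $\mathbb P(E_j)$ from below, and Eq. [13] bounds it from above:
$$e^{-T-Ca}\le\mathbb P(E_j)\le e^{-T+Ca}.\tag*{[15]}$$

*Lower bound: Two positions.* Let $1\le j<j'\le e^T$. Let $t$ be the largest integer with $2w_t\le j'-j$, so that $t<T$, and put $s=t-\lceil6\log K\rceil$. If $t$ does not exist or $s<0$, then $j'-j\le CK^8$, and we simply use Eq. [15]. Otherwise consider the window $I=(j'-w_s,j'+w_s]$, which lies to the right of $j+w_t$.

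Let $E^{(s)}$ be the event that $V_{j'}(r)\ge-\beta(r)$ for all $r\le s$. It is determined by $L_{j'}(u)$ and $R_{j'}(u)$ for $u\ge u_s$. Let $F_s$ be the event that
$$\mathbb P\big(E^{(s)}\mid X_i,\ i\in I\big)\ge\tfrac12$$
and that both walks of $j'$ satisfy the bound in Lemma 3(b) at scale $s$. This event depends on the window only.

We claim that $E_{j'}\subset F_s$. On $E_{j'}$, Lemma 3(a) shows that the suprema for $u\ge u_s$ are attained within the window. Applied at scale $s+1$, it also shows that both walks satisfy
$$S_{w_s}-w_s\Lambda'(u_s)\le Ke^{(s+1)/2}-w_su_s/4\le-Ke^{s/2}.$$
Now resample all variables outside the window. By Lemma 3, with probability at least $1/2$ neither continuation raises $S_m-m\Lambda'(u_s)$ by more than $Ke^{s/2}$. The suprema for $u\ge u_s$ are then unchanged, so $E^{(s)}$ occurs. This proves the claim.

By Markov's inequality, $\mathbb P(F_s)\le2\mathbb P(E^{(s)})$. Apply Eq. [12], distinguish whether $V(s)\le K$, and use Lemma 2(a). This gives
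$$\mathbb P(F_s)\le Ce^{-s}\big(K^3e^{\beta(s)/3}(1+s)^{-3/2}+e^{-K/3}\big).$$
The factor $e^{y/3}=T^{3/2}$ appears only for the $\tau$ values $s>T-\tau$. Therefore
$$\sum_{s\le T}e^s\,\mathbb P(F_s)\le e^{Ca}.\tag*{[16]}$$

Next delete the window, and shift the later variables to the left to close the gap. The new sequence has the original law and is independent of $F_s$. We mark its functionals by a tilde. The left walk of $j$ is unchanged, and so are the first $w_t$ steps of its right walk.

Suppose that $E_j\cap F_s$ occurs. For $u\ge u_t$, Lemma 3(a) gives $\tilde R_j(u)\ge R_j(u)$, with equality if $\tilde\Gamma_j$ occurs. For $u\le u_t$, the bound on the sums within the window gives
$$|\tilde R_j(u)-R_j(u)|\le CK^2e^{s/2}+2w_s\Lambda'(u_t).$$
Twice the integral of the right side over $[0,u_t]$ is at most $CK^2e^{(s-t)/2}\le1$. Thus $\tilde G_j\ge G_j-1$, and on $\tilde\Gamma_j$ we also have $\tilde H_j(r)\le H_j(r)+1$ for all $r$. In view of Eq. [14], the event $\tilde A_j(y+5a+1)$ occurs. Independence and Eq. [13] now yield
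$$\mathbb P(E_j\cap E_{j'})\le e^{-T+Ca}\,\mathbb P(F_s).\tag*{[17]}$$

*Lower bound: Conclusion.* Let $N$ count the $j\in[1,e^T]$ for which $E_j$ occurs. At most $CK^8e^s$ distances $j'-j$ lead to a given $s$. By Eqs. [15]–[17], $\mathbb EN\ge e^{-Ca}$ and $\mathbb EN^2\le e^{Ca}$. Hence $\mathbb P(N>0)\ge e^{-C_1a}$ for a constant $C_1\ge1$.

By Lemma 3(a) and Eq. [7], the event $N>0$ implies that the best peak fitted within $(-w_T,e^T+w_T]$ gains at least $vT-y-5a$. This block has length at most $3w_T$.

Choose $T=\lfloor\log n-C_2r_n\rfloor$, with $C_2$ so large that $[1,n]$ contains at least $e^{2C_1a}$ disjoint blocks of length $3w_T$. Their gains are independent, and $M_n$ is at least as large as each of them. Thus
$$\mathbb P(M_n<vT-y-5a)\le\exp(-e^{C_1a})\le1/T.$$
As $M_n\ge0$ and $vT-y-5a=\mu_n-O(r_n)$, we conclude that $\mathbb E(\mu_n-M_n)_+=O(r_n)$. $\square$

## Appendix C: Null distribution and properties of the penalized estimate

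**Theorem 3** In both models, the following hold for fixed $k\ge1$ and $\alpha\in(0,1)$:

(a) In the flat case, $\mathbb E|D_k-2\mu_n|=O(r_n)$.

(b) The smallest valid critical value satisfies Eq. [3].

(c) In the flat case, Eq. [4] holds.

**Proof** We begin with the boundary term in Eq. [7]. Let $m=\lfloor n/(2k+1)\rfloor$, and let
$$G^{[T]}=2\int_{u_T}^{u_+}R_0(u)\,du,$$
which increases with $T$. By Lemma 1 for one side, and the Schwarz lemma,
$$\log\mathbb Ee^{zG^{[T]}}=\kappa(z)T/2+O(|z|),\qquad\kappa(z)=z+\tfrac32z^2+O(z^3).$$
So $G^{[T]}$ has mean $T/2+O(1)$ and variance $3T/2+O(1)$, and it is asymptotically normal.

Put $T=\lceil\log n\rceil$. Let $T'$ be the largest horizon whose longest window $w_{T'}$ is at most $m$, and let $\Gamma'$ be the event $\Gamma_0$ for that horizon. Then $T-T'=o(r_n)$, and
$$G^{[T']}1_{\Gamma'}\le B_m\le B_n\le G^{[T]}+2u_T\max_{i\le n}|S_i|.$$
By Eq. [6], Lemma 3, and the Cauchy–Schwarz inequality, the means of the outer terms differ by $o(r_n)$. Thus $\mathbb E(B_n-B_m)=o(r_n)$, and $B_m$ is asymptotically normal with mean $\frac12\log n$ and variance $\frac32\log n$.

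In the flat case, Eq. [5] and invariance under shifts give
$$\Delta_k:=2\big(\ell_k-\ell(\eta^*)\big)=2\max_{z\in\mathcal U_k}\sum_i\rho_i(z_i).$$
Take $B$ for the negative sign, and let $B'$ be its counterpart from the right end of the sample. A unimodal $z$ splits into a nonnegative unimodal part and two negative monotone ends. Hence $\Delta_1\le B_n+B_n'+M_n^+$, and Theorem 1 gives
$$\Delta_k\le B_n+B_n'+kM_n^++(k-1)M_n^-.$$

For a lower bound, take $2k+1$ disjoint blocks of length $m$, including one at either end. Fit negative monotone sequences on the end blocks, alternate peaks and valleys on the $2k-1$ inner blocks, and use zero elsewhere. The result lies in $\mathcal U_k$. So $\Delta_k$ is at least $B_m+B_m'$ plus $k$ copies of $M_m^+$ and $k-1$ copies of $M_m^-$. By Theorem 2,
$$\mathbb E\big|\Delta_k-B_n-B_n'-(2k-1)\mu_n\big|=O(r_n).$$

Taking differences proves (a). The lower bound in (b) follows from (a) and Markov's inequality, and the upper bound follows in the same way from Theorems 1 and 2.

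For (c), Chernoff's bound for $W_n$ gives $\mathbb E\Delta_0\le4$. Therefore $D_0=B_m+B_m'+\mu_n+O_{\mathbb P}(r_n)$. The two boundary terms are independent, and $\log\log n=o(\sqrt{\log n})$. $\square$

For an interval $I$ of indices, put $d(I)=30\sqrt{(\log n)/|I|}$. We say that $\eta^*$ has $k+1$ *visible modes* if there are intervals $I_1<J_1<I_2<\dots<J_k<I_{k+1}$, each with $d\le1/2$, such that
$$\min_I\eta^*-\max_J\eta^*\ge d(I)+d(J)$$
for $J=J_i$, $I\in\{I_i,I_{i+1}\}$, and all $i\le k$.

**Theorem 4** In both models, the following hold:

(a) Under $H_k$, $\mathbb P(\hat k>k)\le\mathbb P(M_n^++M_n^->\gamma)$.

(b) Let $\gamma\le11\log n$. With probability at least $1-2/n^2$, we have $\hat k\ge k+1$ whenever $\eta^*$ has $k+1$ visible modes.

(c) Let $\gamma=c\log n$. Suppose that $f$ is continuous on an interval and zero elsewhere, or that $\eta_i^*=\varphi(i/n)$ with $\varphi$ continuous on $[0,1]$, and that this function has exactly $k$ modes. If $c\ge6\sqrt3$, then $\mathbb P(\hat k=k)\to1$. If $c<6\sqrt3$, then $\hat k\to\infty$ in probability in the flat case.

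**Proof** Part (a) is immediate from Theorem 1.

For (b) we show that the penalized fit obeys a multiresolution condition of the kind imposed by Davies and Kovac (8). Let $S_I$ be the sum of the centered noise variables over $I$. By Chernoff's bound, with probability at least $1-2/n^2$ we have $|S_I|\le4\sqrt{|I|\log n}$ for all $I$ with $d=d(I)\le1/2$. On this event,
$$-\sum_{i\in I}\rho_i(\pm d)\ge|I|d^2/3-2d|S_I|\ge60\log n>\gamma.$$

Let $\hat\eta$ attain $\ell_{\hat k}$, and suppose that $\hat\eta\le\eta^*-d$ throughout $I$. By concavity, raising $\hat\eta$ by $d$ on $I$ increases $\ell$ by at least $-\sum_I\rho_i(-d)>\gamma$. The new sequence lies in $\mathcal U_{\hat k+2}$, as two additional cuts suffice. This contradicts the definition of $\hat k$.

Thus every such $I$ contains a point where $\hat\eta>\eta^*-d(I)$, and likewise a point where $\hat\eta<\eta^*+d(I)$. If $\eta^*$ has $k+1$ visible modes, these points yield a $k$-zigzag of $\hat\eta$, so $\hat k\ge k+1$.

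For (c), let $c\ge6\sqrt3$. Then $\gamma-2\mu_n\ge9\log\log n$, which is of larger order than $r_n$. So (a) and Theorem 2 give $\mathbb P(\hat k>k)\to0$.

If $k\ge2$, the true function has a $(k-1)$-zigzag. In the density model, continuity allows us to choose it with positive values. With probability tending to one, small neighborhoods of its points give intervals of indices whose lengths are proportional to $n$, and whose contrasts in $\eta^*$ are bounded away from zero. The argument for (b), with 30 replaced by a constant that depends on $c$, gives $\mathbb P(\hat k\ge k)\to1$.

Finally, let $c<6\sqrt3$. In the flat case, Theorem 3(a) shows that for each fixed $k$ the statistics $D_1,\dots,D_k$ all exceed $\gamma$ with probability tending to one. On that event $\hat k>k$. $\square$

## References

1. I. J. Good, R. A. Gaskins, Density estimation and bump-hunting by the penalized likelihood method exemplified by scattering and meteorite data. *J. Am. Stat. Assoc.* **75**, 42–56 (1980).
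2. J. Ameijeiras-Alonso, R. M. Crujeiras, A. Rodríguez-Casal, Mode testing, critical bandwidth and excess mass. *TEST* **28**, 900–919 (2019).
3. D. L. Donoho, One-sided inference about functionals of a density. *Ann. Stat.* **16**, 1390–1420 (1988).
4. B. W. Silverman, Using kernel density estimates to investigate multimodality. *J. R. Stat. Soc. Ser. B* **43**, 97–99 (1981).
5. J. A. Hartigan, P. M. Hartigan, The dip test of unimodality. *Ann. Stat.* **13**, 70–84 (1985).
6. D. W. Müller, G. Sawitzki, Excess mass estimates and tests for multimodality. *J. Am. Stat. Assoc.* **86**, 738–746 (1991).
7. M.-Y. Cheng, P. Hall, Mode testing in difficult cases. *Ann. Stat.* **27**, 1294–1315 (1999).
8. P. L. Davies, A. Kovac, Local extremes, runs, strings and multiresolution. *Ann. Stat.* **29**, 1–65 (2001).
9. L. Dümbgen, G. Walther, Multiscale inference about a density. *Ann. Stat.* **36**, 1758–1785 (2008).
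10. P. J. Bickel, J. Fan, Some problems on the estimation of unimodal densities. *Stat. Sin.* **6**, 23–45 (1996).
11. J. A. Hartigan, "Testing for antimodes," in *Data Analysis: Scientific Modeling and Practical Application* (Springer, 2000).
12. D. Bolón, R. M. Crujeiras, A. Rodríguez-Casal, A likelihood ratio test for circular multimodality. Preprint, arXiv:2407.05957 (2024).
13. R. E. Barlow, D. J. Bartholomew, J. M. Bremner, H. D. Brunk, *Statistical Inference under Order Restrictions* (Wiley, 1972).
14. P. Groeneboom, R. Pyke, Asymptotic normality of statistics based on the convex minorants of empirical distribution functions. *Ann. Probab.* **11**, 328–345 (1983).
15. N.-Z. Shi, A test of homogeneity for umbrella alternatives and tables of the level probabilities. *Commun. Stat. Theory Methods* **17**, 657–670 (1988).
16. P. C. Bellec, Sharp oracle inequalities for least squares estimators in shape restricted regression. *Ann. Stat.* **46**, 745–780 (2018).
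17. S. Chatterjee, J. Lafferty, Adaptive risk bounds in unimodal regression. *Bernoulli* **25**, 1–25 (2019).
18. I. C. Demetriou, M. J. D. Powell, Least squares smoothing of univariate data to achieve piecewise monotonicity. *IMA J. Numer. Anal.* **11**, 411–432 (1991).
19. M. D. Bramson, Maximal displacement of branching Brownian motion. *Commun. Pure Appl. Math.* **31**, 531–581 (1978).
20. E. Aïdékon, Z. Shi, Weak convergence for the minimal position in a branching random walk: A simple proof. *Period. Math. Hung.* **61**, 43–54 (2010).
21. J. Abramson, J. Pitman, Concave majorants of random walks and related Poisson processes. *Comb. Probab. Comput.* **20**, 651–682 (2011).
22. A. I. Sakhanenko, Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed. *Trudy Inst. Mat. (Novosibirsk)* **3**, 4–49 (1984).
23. T. E. Harris, A lower bound for the critical probability in a certain percolation process. *Proc. Camb. Philos. Soc.* **56**, 13–20 (1960).
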